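\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Imag{Im}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\diag{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Fluctuations of the nodal surplus]{Hardy spaces and fluctuations of the nodal surplus on discrete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nodal universality conjecture predicts that the variance of the nodal surplus of a metric graph is at least a constant multiple of its first Betti number. We prove the corresponding inequality for discrete Schr\"odinger operators with independent Cauchy entries, on every connected simple graph of minimum degree at least three. The bound holds at a fixed energy. When the width of the potential is at least the maximum degree, and the energy is at most that width, the constant is absolute. The proof shows that, given the eigenvector, the density of the matrix entries is the squared modulus of a Hardy function. An application is given to random signings. The conjecture for metric graphs is not settled here.
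\end{abstract}

\maketitle

\section{Introduction and the main results}
\label{sec:intro}

Let $G=(V,E)$ be a connected simple graph with $n$ vertices, maximum degree $\Delta$ and first Betti number $\beta=|E|-n+1$. Let $H$ be a real symmetric matrix whose nonzero off-diagonal entries correspond exactly to the edges of $G$, and list its eigenvalues as $\lambda_1\le\dots\le\lambda_n$. Suppose that $\lambda_k$ is simple and that its eigenvector $\psi$ has no zero entries. The \emph{nodal count} and the \emph{nodal surplus} of $\psi$ are
\begin{equation}
\label{eq:surplus}
\nu=\#\{uv\in E:\ \psi_uH_{uv}\psi_v>0\},
\qquad
\sigma=\nu-(k-1).
\end{equation}
The surplus lies between $0$ and $\beta$ \cite{Ber08}. We are concerned with how much it fluctuates when $H$ is random.

Fix $W>0$ and write
\[
\rho(x)=\frac1{\pi(1+x^2)},\qquad \rho_W(x)=\frac{W}{\pi(W^2+x^2)}.
\]
From now on the entries $H_{uv}$, $uv\in E$, have density $\rho$, the diagonal entries have density $\rho_W$, and all these variables are independent. This is the Lloyd model \cite{Llo69} with disorder added on the edges. Almost surely, \eqref{eq:surplus} is defined for every $k$; see Section~\ref{sec:energy}.

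The law $\PP_\lambda$ of a matrix together with an \emph{eigenvector at energy $\lambda$} is defined by
\begin{equation}
\label{eq:palm}
\EE\sum_{k=1}^n F(\lambda_k,H,\psi_k)=\int_\R N(\lambda)\,\EE_\lambda\big[F(\lambda,H,\psi)\big]\,d\lambda .
\end{equation}
Here $\psi_k$ is the $k$-th eigenvector, $F\ge0$ is unchanged by rescaling $\psi$, and $N$ is the mean density of eigenvalues. Lemma~\ref{lem:averaging} gives an explicit version of $\PP_\lambda$ for every $\lambda$, and we always use that version.

\begin{theorem}
\label{thm:main}
For every $\Theta\ge1$ there is $c=c(\Theta)>0$ with the following property. If
\begin{equation}
\label{eq:hyp}
|E|\le\Theta\beta,\qquad \Delta\le\Theta W,\qquad |\lambda|\le\Theta W,
\end{equation}
then the nodal surplus at energy $\lambda$ satisfies
\begin{equation}
\label{eq:main}
\Var_\lambda(\sigma)\ge c\,\beta .
\end{equation}
\end{theorem}

\begin{remark}
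\label{rem:scope}
If $G$ has minimum degree at least $3$, then $|E|<3\beta$. With $W=\Delta$ and $|\lambda|\le W$, inequality \eqref{eq:main} therefore holds on all such graphs with one absolute constant. Nothing is assumed about girth, planarity, expansion or localization of eigenvectors. On graphs of bounded degree, such as discrete tori, every fixed $W>0$ is allowed.
\end{remark}

The main step is an inequality in which the eigenvector is frozen. We will write $\PP_\lambda$ as a mixture of laws $\PP_{\lambda,o}$, $o\in V$, under which $\psi$ is normalized by $\psi_o=1$. Call an edge $uv$ \emph{$\delta$-balanced} for $\psi$ if $\psi_u\psi_v\ne0$ and
\begin{equation}
\label{eq:balanced}
\max\big(|\psi_u/\psi_v|,\ |\psi_v/\psi_u|\big)\le W/\delta .
\end{equation}
Let $D_e(\psi)$ be the value at $0$ of the conditional density of $H_e$ given $\psi$, computed from formula \eqref{eq:density} below.

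\begin{theorem}
\label{thm:conditional}
For every $\delta\in(0,1]$ there is $C=C(\delta)$ such that, for all $G$, $W$, $\lambda$, $o$, all $M\ge1$ and almost every $\psi$,
\begin{equation}
\label{eq:conditional}
\Var_{\lambda,o}(\sigma\mid\psi)\ \ge\ \frac1{8\pi M}\sum_{e\ \delta\text{-balanced}}D_e(\psi)\ -\ \frac{C|E|}{M^{5/3}} .
\end{equation}
\end{theorem}

\begin{remark}
\label{rem:pinning}
Given $\psi$, the entries of $H$ are coupled by a determinant. It is not enough to know that each of them stays random when the others are fixed. For instance, weight $m$ independent fair signs by $\exp(-S^2/\sqrt m)$, where $S$ is their sum. Each sign is still nearly fair given the rest, but $\Var S$ has order $\sqrt m$. Theorem~\ref{thm:conditional} shows that the determinant cannot pin the surplus in this way.
\end{remark}

\subsection*{Outline}
Section~\ref{sec:motivation} describes the conjecture behind Theorem~\ref{thm:main} and the part of it that we do not reach. Section~\ref{sec:examples} shows the mechanism on trees and cycles. Section~\ref{sec:energy} computes the joint law of the matrix and the eigenvector. Theorems~\ref{thm:conditional} and~\ref{thm:main} are proved in Sections~\ref{sec:hardy} and~\ref{sec:count}, respectively. Section~\ref{sec:signings} applies the result to a uniformly chosen eigenvector of a random signing.

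\section{Motivation and related results}
\label{sec:motivation}

\subsection{Nodal universality}
Gnutzmann, Smilansky and Weber \cite{GSW04} suggested that the nodal statistics of large metric graphs are Gaussian. Alon, Band and Berkolaiko \cite[Conj.~3.1]{ABB24} made this precise and added a prediction for the variance: for some $C>1$,
\begin{equation}
\label{eq:conj}
\beta/C\le\Var(\sigma)\le C\beta
\end{equation}
on every metric graph with rationally independent edge lengths and large $\beta$. They proved the conjecture for graphs with disjoint cycles, for stowers and for mandarins \cite{ABB18,ABB24}. See \cite[Sec.~4.3.1]{BG26} for a recent account.

On a discrete graph the randomness has to be put into the matrix. Alon and Goresky randomize the signs of the entries, and obtain a binomial law when the cycles are disjoint \cite{AG24}. Alon, Mikulincer and Urschel treat orthogonally invariant ensembles on the complete graph \cite{AMU25}. They find that the nodal count of a uniformly chosen eigenvector follows the eigenvalue distribution rather than a Gaussian. The variation of the energy thus affects the answer, which is why we hold the energy fixed in Theorem~\ref{thm:main}. We know of no earlier lower bound on the variance that covers general discrete graphs.

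\subsection{What is and is not proved}
Cauchy entries are a natural discrete stand-in for a metric graph. In the vertex secular matrix of a metric graph, the off-diagonal entries are $1/\sin(k\ell_e)$ and have Cauchy tails. The diagonal entry at $u$ is $-\sum_{e\ni u}\cot(k\ell_e)$, which has a Cauchy law of width $\deg u$ when the phases are independent and uniform.

Theorem~\ref{thm:main} proves the lower bound in \eqref{eq:conj} for the discrete model, but it falls short of the conjecture itself. Our argument changes one edge while keeping the eigenvector fixed, and it needs independent diagonal entries to absorb the change. A metric graph has no such entries. We also prove no upper bound and no limit theorem.

\subsection{Sources of the method}
We use the ground-state transform for an eigenvector that changes sign. It goes back to Fiedler \cite{Fie75} and Colin de Verdi\`ere \cite{CdV13}, and we take it in the form given by Berkolaiko, Bronski and Goresky \cite[Sec.~4.2]{BBG25}. Trading the potential for the eigenvector is the idea of Kunz and Souillard \cite{KS80}. Lemma~\ref{lem:averaging} is the usual spectral averaging \cite{SW86}, and Lemma~\ref{lem:lloyd} is a form of Lloyd's identity \cite{Llo69}. The vectors $A_e$ in Section~\ref{sec:hardy} are images under Hankel operators \cite{Pel03}. The step we believe to be new is the use of a holomorphic square root of the determinant to make the contributions of different edges orthogonal.

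\section{Some examples}
\label{sec:examples}

For $e=uv$ put $c_e=-\psi_uH_{uv}\psi_v$. Let $L$ be the Laplacian with conductances $c_e$, with the row and column of one vertex removed, and let $n_-$ denote the number of negative eigenvalues. We will see that
\[
\sigma=\#\{e:c_e<0\}-n_-(L),
\]
and that, given $\psi$, the density of the conductances is $|\det L|$ times a smooth positive function.

\begin{example}
On a tree, $\det L=\prod_ec_e$ and $\sigma=0$. The density vanishes on every hyperplane $c_e=0$. Hence $D_e=0$, and \eqref{eq:conditional} gives nothing, as it must.
\end{example}

\begin{example}
On a cycle, $\det L=(\prod_ec_e)(\sum_e1/c_e)$. By \cite[Thm.~1.1]{BBG25}, the surplus is $1$ if $\sum_e1/c_e<0$ and is $0$ otherwise. Fix all conductances except $c_e$, and let $c'=(\sum_{e'\ne e}1/c_{e'})^{-1}$. Then $\sigma$ changes at the two points $c_e=0$ and $c_e=-c'$, and the density vanishes only at the second. The product of $\sigma$ with a square root of the density therefore has a jump at $0$, but only a square-root singularity at $-c'$. At high frequency the jump dominates. These two singularities produce the two terms in \eqref{eq:conditional}.
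\end{example}

\section{Eigenvectors at a fixed energy}
\label{sec:energy}

We first check that \eqref{eq:surplus} makes sense. It suffices that, for every $o\in V$, the matrix $H$ shares no eigenvalue with its submatrix on $V\setminus\{o\}$. This fails only where a resultant vanishes. That resultant is a nonzero polynomial in the entries, as one sees by taking distinct diagonal entries, small entries on a spanning tree, and zeros elsewhere. So the condition holds almost surely.

\subsection{Spectral averaging}
Fix $\lambda\in\R$ and $o\in V$. Let $\Gamma$ be the restriction of $H-\lambda$ to $V\setminus\{o\}$, and let $b=(H_{uo})_{u\ne o}$. Almost surely $\Gamma$ is invertible. Define
\begin{equation}
\label{eq:root}
\psi_o=1,\qquad (\psi_u)_{u\ne o}=-\Gamma^{-1}b,\qquad x_o=\lambda+b^\top\Gamma^{-1}b .
\end{equation}
If $H^o$ denotes $H$ with the entry $H_{oo}$ replaced by $x_o$, then $H^o\psi=\lambda\psi$.

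The product $\psi_u\det\Gamma$ is a polynomial in the entries. It is nonzero whenever a path joins $u$ to $o$, as one sees by keeping only the edges of that path. Hence almost surely $\psi_u\ne0$ exactly on the component of $o$. We will also use this fact for subgraphs of $G$.

Define a probability measure $\PP_{\lambda,o}$ by
\begin{equation}
\label{eq:Po}
\EE_{\lambda,o}[F]=Z_o^{-1}\,\EE\big[\rho_W(x_o)F(\lambda,H^o,\psi)\big],
\qquad
Z_o=\EE\,\rho_W(x_o)\le\frac1{\pi W}.
\end{equation}

\begin{lemma}
\label{lem:averaging}
Identity \eqref{eq:palm} holds with $N(\lambda)=\sum_oZ_o$ and $\PP_\lambda=N(\lambda)^{-1}\sum_oZ_o\PP_{\lambda,o}$.
\end{lemma}

\begin{proof}
Normalize the $\psi_k$ in $\ell^2$ and insert $1=\sum_o\psi_k(o)^2$ on the left of \eqref{eq:palm}. In the term with index $o$, fix every entry except $H_{oo}$. The eigenvalues are then the solutions of $x_o(\lambda)=H_{oo}$. At $\lambda=\lambda_k$,
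\[
\frac{dx_o}{d\lambda}=1+|\Gamma^{-1}b|^2=\psi_k(o)^{-2}.
\]
Changing the integration variable from $H_{oo}$ to $\lambda$ turns this term into
\[
\int\EE\big[\rho_W(x_o)F(\lambda,H^o,\psi)\big]\,d\lambda. \qedhere
\]
\end{proof}

\subsection{The joint density}
Write $h=(H_e)_{e\in E}$. If $\psi$ has no zero entries, the equation $H^o\psi=\lambda\psi$ determines the diagonal entries of $H^o$:
\begin{equation}
\label{eq:diag}
x_u=\lambda-\sum_{v\sim u}H_{uv}\frac{\psi_v}{\psi_u},\qquad u\in V .
\end{equation}
For fixed $h$, formulas \eqref{eq:root} and \eqref{eq:diag} give mutually inverse maps between $(x_u)_{u\ne o}$ and $(\psi_u)_{u\ne o}$, on the sets where $\det\Gamma\ne0$ and $\psi$ has no zero entries. For $u,v\ne o$ we have $\partial x_u/\partial\psi_v=-\Gamma_{uv}/\psi_u$. Under $\PP_{\lambda,o}$ the pair $(\psi,h)$ therefore has density
\begin{equation}
\label{eq:density}
p(\psi,h)=\frac{|\det\Gamma|}{Z_o\prod_{u\ne o}|\psi_u|}\ \prod_{e\in E}\rho(H_e)\prod_{u\in V}\rho_W(x_u).
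\end{equation}

\subsection{The ground-state transform}
Fix $\psi$ and put $\Psi=\diag(\psi_u)$. The matrix $\Psi(H^o-\lambda)\Psi$ has zero row sums, and its off-diagonal entries are $-c_e$. It is therefore the Laplacian with conductances $c_e$; compare \cite[Sec.~4.2]{BBG25}.

Use the coordinates $t_e=c_e/|\psi_u\psi_v|=\pm H_e$, where $e=uv$. Let $L(t)$ be the restriction of this Laplacian to $V\setminus\{o\}$. Then
\begin{equation}
\label{eq:monotone}
L(t)=\sum_{e\in E}t_e\,a_ea_e^\top,
\qquad
x_u(t)=\lambda+\sum_{e=uv}t_e\,|\psi_v/\psi_u| ,
\end{equation}
where $a_e$ is the restriction of $|\psi_u\psi_v|^{1/2}(\delta_u-\delta_v)$ to $V\setminus\{o\}$, and $\delta_u$ is the standard basis vector. Both $L$ and $x_u$ are nondecreasing in every $t_e$. This monotonicity drives the next section.

The matrix $L$ is congruent to $\Gamma$, and the Schur complement of $\Gamma$ in $H^o-\lambda$ is zero. Hence $k-1=n_-(H^o-\lambda)=n_-(L)$, and
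\begin{equation}
\label{eq:sigma}
\sigma=\sum_{e\in E}\chi_e-n_-(L),\qquad \chi_e=\one_{\{t_e<0\}} .
\end{equation}
By \eqref{eq:density}, the conditional density of $t$ given $\psi$ is $|\Phi|^2$, where
\begin{equation}
\label{eq:Phi}
\Phi(t)=C_\psi\ i^{\,n_-(L(t))}\,|\det L(t)|^{1/2}\prod_{e\in E}\frac1{t_e+i}\ \prod_{u\in V}\frac1{x_u(t)+iW},
\end{equation}
and $C_\psi>0$ is chosen so that $\|\Phi\|_{L^2(\R^E)}=1$.

\section{The square root of the determinant}
\label{sec:hardy}

We use the unitary Fourier transform with kernel $(2\pi)^{-1/2}e^{-i\xi t}$. With this convention, functions in the Hardy space $H^2$ of the upper half-plane have Fourier transform supported in $[0,\infty)$.

\subsection{Dependence on one edge}

\begin{lemma}
\label{lem:slice}
Let $e=uv$. For almost every value of the other coordinates, the function $t_e\mapsto\Phi$ has one of the two forms
\begin{equation}
\label{eq:slice}
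\varphi(t)=R(t)\quad\text{or}\quad\varphi(t)=(t-t_0)^{1/2}R(t),
\qquad
R(t)=\frac{\mathrm{const}}{(t+i)(t-\zeta_1)(t-\zeta_2)} .
\end{equation}
Here $t_0\in\R$, the square root is the boundary value from the upper half-plane, and
\[
\Imag\zeta_1=-W|\psi_u/\psi_v|,\qquad \Imag\zeta_2=-W|\psi_v/\psi_u| .
\]
In the first case $n_-(L)$ does not depend on $t_e$. In the second it equals a constant plus $\one_{\{t_e<t_0\}}$.

In particular, $\widehat\Phi$ is supported in $[0,\infty)^E$.
\end{lemma}

\begin{proof}
By \eqref{eq:monotone}, $\det L$ is affine in $t_e$. For almost every value of the other coordinates it is not identically zero. If it is constant, then so is $n_-(L)$.

Otherwise it has one simple zero $t_0$. As $t_e$ increases through $t_0$, exactly one eigenvalue of $L$ crosses zero, and it crosses upward. So $i^{\,n_-(L)}|\det L|^{1/2}$ is a constant multiple of the function that equals $|t-t_0|^{1/2}$ for $t>t_0$ and $i|t-t_0|^{1/2}$ for $t<t_0$. This function is the stated square root.

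Among the remaining factors in \eqref{eq:Phi}, only those indexed by $e$, $u$ and $v$ involve $t_e$. Their poles are read off from \eqref{eq:monotone}. All three poles lie in the lower half-plane, so $\varphi\in H^2$. Since this holds for every $e$, the last assertion follows.
\end{proof}

For $M\ge1$, let $\Pi$ be the orthogonal projection of $L^2(\R)$ onto the frequencies $\xi<-M$.

\begin{lemma}
\label{lem:hankel}
Let $\varphi$ be as in \eqref{eq:slice}, with $\Imag\zeta_1,\Imag\zeta_2\le-\delta$ and $\delta\in(0,1]$. There is a constant $C_0=C_0(\delta)$ such that
\begin{align}
\label{eq:kink}
\|\Pi(\one_{\{t<t_0\}}\varphi)\|_2&\le C_0M^{-5/6}\|\varphi\|_2,\\
\label{eq:jump}
\|\Pi(\one_{\{t<0\}}\varphi)\|_2&\ge\frac{|\varphi(0)|}{\sqrt{4\pi M}}-C_0M^{-5/6}\|\varphi\|_2 .
\end{align}
Inequality \eqref{eq:kink} refers to the second form in \eqref{eq:slice}.
\end{lemma}

\begin{proof}
All constants $C$ in this proof depend only on $\delta$. On the real line $|R'|\le(3/\delta)|R|$. Hence $|R|$ varies by a bounded factor on every interval of length $2$.

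The integral of $|t-t_0|$ over $[s-1,s+1]$ is at least $\max(1,|s-t_0|)$. It follows that
\[
\sup|\varphi|\le C\|\varphi\|_2,
\qquad
\sup_J|R|\le C\|\varphi\|_2,\quad\text{where } J=[t_0-1,t_0+1].
\]
For the first form in \eqref{eq:slice} we take $J=\emptyset$, and the bound on $\sup|\varphi|$ is immediate. Outside $J$ we have $|\varphi'|\le(4/\delta)|\varphi|$. On $J$ we have $|\varphi'|\le C|t-t_0|^{-1/2}\|\varphi\|_2$.

Let $f$ be either $\one_{\{t<t_0\}}\varphi$ or $\one_{\{t<0\}}(\varphi-\varphi(0)e^t)$. In both cases $f$ is locally absolutely continuous, and the estimates above give
\[
f'=f_1+f_2,\qquad \|f_1\|_2+\|f_2\|_{3/2}\le C\|\varphi\|_2 .
\]
Since $i\xi\widehat f=\widehat f_1+\widehat f_2$, the H\"older and Hausdorff--Young inequalities yield
\[
\|\Pi f\|_2\le M^{-1}\|f_1\|_2+\|\widehat f_2\|_3\Big(\int_M^\infty\xi^{-6}\,d\xi\Big)^{1/6}\le CM^{-5/6}\|\varphi\|_2 .
\]
The first choice of $f$ gives \eqref{eq:kink}. The second gives \eqref{eq:jump}, because
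\[
\|\Pi(\one_{\{t<0\}}e^t)\|_2^2=\frac1{2\pi}\int_M^\infty\frac{d\xi}{1+\xi^2}\ge\frac1{4\pi M}. \qedhere
\]
\end{proof}

\subsection{Proof of the conditional inequality}
The idea is that multiplication by $\chi_e$ creates negative frequencies in the variable $t_e$ and in no other variable. These components cannot cancel between different edges.

\begin{proof}[Proof of Theorem~\ref{thm:conditional}]
Let $\Pi_e$ be the projection $\Pi$ acting in the variable $t_e$. Let $Q_e$ be the projection of $L^2(\R^E)$ onto the frequencies
\[
\{\xi:\ \xi_e<-M,\quad \xi_{e'}\ge0\ \text{ for all } e'\ne e\}.
\]
These sets are disjoint for different $e$, and $Q_e\Phi=0$ by Lemma~\ref{lem:slice}. With $m=\EE_{\lambda,o}[\sigma\mid\psi]$, Bessel's inequality gives
\begin{equation}
\label{eq:bessel}
\Var_{\lambda,o}(\sigma\mid\psi)=\|(\sigma-m)\Phi\|_2^2\ge\sum_{e\in E}\|Q_e(\sigma\Phi)\|_2^2 .
\end{equation}

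The function $\chi_e\Phi$ has only nonnegative frequencies in every variable other than $t_e$. Therefore $Q_e(\chi_{e'}\Phi)=0$ for $e'\ne e$, while
\[
Q_e(\chi_e\Phi)=A_e:=\Pi_e(\chi_e\Phi).
\]
Using \eqref{eq:sigma} and $Q_e=Q_e\Pi_e$, we obtain
\begin{equation}
\label{eq:AB}
\|Q_e(\sigma\Phi)\|_2\ge\|A_e\|_2-\big\|\Pi_e\big(n_-(L)\Phi\big)\big\|_2 .
\end{equation}

Now let $e$ be $\delta$-balanced. By Lemma~\ref{lem:slice} and \eqref{eq:balanced}, Lemma~\ref{lem:hankel} applies to almost every slice of $\Phi$ in the direction $t_e$. We take $L^2$ norms over the other coordinates. The integral of $|\Phi|^2$ over the hyperplane $t_e=0$ is $D_e(\psi)$, so \eqref{eq:jump} gives
\[
\|A_e\|_2\ge\Big(\frac{D_e(\psi)}{4\pi M}\Big)^{1/2}-C_0M^{-5/6}.
\]
On each slice, $\Pi$ annihilates the constant multiples of $\varphi$. So \eqref{eq:kink} gives
\[
\big\|\Pi_e\big(n_-(L)\Phi\big)\big\|_2\le C_0M^{-5/6}.
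\]
Substituting into \eqref{eq:AB} and using $\max(a-b,0)^2\ge a^2/2-b^2$ for $a,b\ge0$, we find
\[
\|Q_e(\sigma\Phi)\|_2^2\ge\frac{D_e(\psi)}{8\pi M}-4C_0^2M^{-5/3}.
\]
Summing over the $\delta$-balanced edges in \eqref{eq:bessel} proves \eqref{eq:conditional} with $C=4C_0^2$.
\end{proof}

\section{Balanced edges and the Betti number}
\label{sec:count}

It remains to show that the sum in \eqref{eq:conditional} has mean of order $\beta$. Throughout this section we assume \eqref{eq:hyp}, fix $o$, and set
\begin{equation}
\label{eq:constants}
s=48\Theta,\qquad \delta=(5s^4\Theta^2)^{-1}.
\end{equation}

\subsection{Removing an edge}
Let $\psi^e$ and $x_o^e$ be given by \eqref{eq:root} for the matrix obtained from $H$ by setting $H_e=0$. Let $\mathcal B_e$ be the event that $e$ is $\delta$-balanced for $\psi^e$.

\begin{lemma}
\label{lem:cavity}
For every edge $e$,
\[
\EE_{\lambda,o}\big[D_e(\psi)\,\one_{\{e\text{ is }\delta\text{-balanced}\}}\big]=\frac1{\pi Z_o}\,\EE\big[\rho_W(x_o^e)\,\one_{\mathcal B_e}\big].
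\]
\end{lemma}

\begin{proof}
The left side is the integral of \eqref{eq:density}, taken at $H_e=0$, over the other entries of $h$ and over those $\psi$ for which $e$ is $\delta$-balanced. Change variables from $\psi$ back to the diagonal entries. Since $\rho(0)=1/\pi$, this gives the right side, with the extra condition that $\psi^e$ has no zero entries.

If $e$ is not a bridge, the extra condition holds almost surely. If $e$ is a bridge, then $\psi^e$ vanishes at one endpoint of $e$, so $\mathcal B_e$ has probability zero and both sides vanish.
\end{proof}

\subsection{Resolvent bounds}

\begin{lemma}
\label{lem:lloyd}
Let $A$ be a fixed real symmetric matrix and $y$ a fixed real vector. Let $X$ be a diagonal matrix with independent entries of density $\rho_W$. Then
\[
\PP\big(|y^\top(A+X)^{-1}y|>s|y|^2/W\big)\le2/s .
\]
\end{lemma}

\begin{proof}
Put $f(X)=y^\top(A+X)^{-1}y$. When all entries of $X$ lie in the upper half-plane, $\Imag f\le0$. For $\tau>0$ the function $e^{-i\tau f}$ is therefore bounded and holomorphic there. Apply the Poisson formula in each variable at height $\eta>0$, and let $\eta\to0$. This gives
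\[
\EE\,e^{-i\tau f}=e^{-i\tau z},\qquad z=y^\top(A+iW)^{-1}y .
\]
Hence $f$ has the law of $\Real z+|\Imag z|\,Y$, where $Y$ has density $\rho$. Since $|z|\le|y|^2/W$, the probability in question is at most $\PP(|Y|>s-1)\le2/s$.
\end{proof}

\begin{lemma}
\label{lem:resolvent}
Let $g=(A+X)^{-1}$, where $X$ is as in Lemma~\ref{lem:lloyd} and $A$ is a random real symmetric matrix. Let $y$ be a vector with at most $\Delta$ nonzero entries, which are independent and have density $\rho$. Assume that $X$ is independent of $(A,y)$. Then
\begin{align*}
\PP\big(|y^\top gy|>s^3\Theta^2W\big)&\le4/s,\\
\PP\big(|y^\top gy|>s^3\Theta^2W\ \text{ or }\ |(gy)_u|>2s^3\Theta^2W\big)&\le8/s
\end{align*}
for every fixed index $u$.
\end{lemma}

\begin{proof}
The probability that some entry of $y$ exceeds $s\Delta$ in modulus is at most $2/(\pi s)$. Moreover,
\[
\EE\sum_vy_v^2\,\one_{\{|y_v|\le s\Delta\}}\le\frac{2s\Delta^2}{\pi}.
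\]
By Markov's inequality, $\PP(|y|>s\Delta)\le4/(\pi s)\le2/s$.

Condition on $(A,y)$ with $|y|\le s\Delta$. The first bound follows from Lemma~\ref{lem:lloyd} and $\Delta^2/W\le\Theta^2W$. For the second, apply the same lemma also to the vectors $y\pm\delta_u$, which have norm at most $2s\Delta$, and use
\[
4(gy)_u=(y+\delta_u)^\top g(y+\delta_u)-(y-\delta_u)^\top g(y-\delta_u). \qedhere
\]
\end{proof}

We apply the first bound with $g=\Gamma^{-1}$ and $y=b$. With probability at least $1-4/s$ we have $|x_o|\le2s^3\Theta^2W$, and then
\begin{equation}
\label{eq:weight}
\rho_W(x_o)\ge\frac{\kappa}{\pi W},\qquad \kappa=(5s^6\Theta^4)^{-1}.
\end{equation}
The same estimate holds for each $x_o^e$.

\subsection{Counting the balanced edges}
Removing an edge can make the eigenvector small at an endpoint $w$. We show that, apart from unlikely events, only one edge at $w$ can have this effect. Losing one edge at each vertex other than $o$ leaves $\beta$ edges.

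\begin{lemma}
\label{lem:count}
We have $\sum_{e\in E}\PP(\mathcal B_e)\ge\beta-20|E|/s$.
\end{lemma}

\begin{proof}
Call an ordered pair $(w,u)$ with $e=uw\in E$ \emph{bad} if $|\psi^e_u|>(W/\delta)|\psi^e_w|$. Almost surely $\psi^e$ is nonzero at one endpoint of $e$ at least. So if $\mathcal B_e$ fails, one of the two orientations of $e$ is bad.

First let $w\ne o$. Let $g$ be the inverse of the restriction of $H-\lambda$ to $V\setminus\{o,w\}$, extended by a zero row and a zero column at $o$. Let $\phi$ be the vector \eqref{eq:root} for the graph $G-w$. Both $g$ and $\phi$ are independent of the entries in row $w$ of $H$.

Let $u_*(w)$ be a neighbor of $w$ at which $|\phi|$ is largest, with ties broken in a fixed order. Some neighbor of $w$ lies in the component of $o$ in $G-w$. Hence $\phi_{u_*(w)}\ne0$ almost surely.

Fix a neighbor $u$ of $w$ and put $e=uw$. Let $y=(H_{vw})_{v\ne w}$, with the entry $v=u$ replaced by zero. The equations defining $\psi^e$ give
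\begin{equation}
\label{eq:cavity}
(H_{ww}-\lambda-y^\top gy)\,\psi^e_w=-y\cdot\phi,
\qquad
\psi^e_u=\phi_u-\psi^e_w\,(gy)_u .
\end{equation}
Given $\phi$, the variable $y\cdot\phi$ is centered Cauchy with width $\sum_{v\sim w,\,v\ne u}|\phi_v|$. If $u\ne u_*(w)$, this width is positive and at least $|\phi_u|$. Hence
\[
\PP\big(u\ne u_*(w),\ |y\cdot\phi|<|\phi_u|/s\big)\le1/s .
\]
Also $\PP(|H_{ww}|>sW)\le1/s$. Lemma~\ref{lem:resolvent} controls $y^\top gy$ and $(gy)_u$; the coordinate $o$ plays no role in either quantity.

Thus, outside an event of probability $10/s$, either $u=u_*(w)$ or \eqref{eq:cavity} gives
\[
\Big|\frac{\psi^e_u}{\psi^e_w}\Big|\le s\,(s+\Theta+s^3\Theta^2)W+2s^3\Theta^2W\le\frac W\delta .
\]
Summing over $u$, the expected number of bad pairs $(w,u)$ is at most $1+10\deg(w)/s$.

Now let $w=o$. Then $\psi^e_o=1$ and $\psi^e_u=-(\Gamma^{-1}y)_u$, where $y$ is $b$ with the entry $u$ replaced by zero. By Lemma~\ref{lem:resolvent}, the pair $(o,u)$ is bad with probability at most $8/s$.

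Altogether, the expected number of bad pairs is at most $n-1+20|E|/s$. Subtracting this from $|E|$ proves the lemma.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:cavity}, estimate \eqref{eq:weight} for $x_o^e$, the bound on $Z_o$ in \eqref{eq:Po}, and Lemma~\ref{lem:count}. This gives
\[
\EE_{\lambda,o}\sum_{e\ \delta\text{-balanced}}D_e(\psi)
\ \ge\ \frac\kappa\pi\sum_{e\in E}\Big(\PP(\mathcal B_e)-\frac4s\Big)
\ \ge\ \frac\kappa\pi\Big(\beta-\frac{24|E|}{s}\Big)
\ \ge\ \frac{\kappa\beta}{2\pi}.
\]
The last step uses $|E|\le\Theta\beta$ and $s=48\Theta$. Averaging \eqref{eq:conditional} over $\psi$, we obtain
\[
\Var_{\lambda,o}(\sigma)\ge\EE_{\lambda,o}\Var_{\lambda,o}(\sigma\mid\psi)
\ge\Big(\frac{\kappa}{16\pi^2M}-\frac{C\Theta}{M^{5/3}}\Big)\beta .
\]
The numbers $\kappa$ and $C=C(\delta)$ depend only on $\Theta$. For a sufficiently large $M=M(\Theta)$, the bracket is therefore a positive constant $c(\Theta)$.

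By Lemma~\ref{lem:averaging}, $\PP_\lambda$ is a mixture of the laws $\PP_{\lambda,o}$. The variance of a mixture is at least the average of the variances of its components, and \eqref{eq:main} follows.
\end{proof}

\section{Application: random signings}
\label{sec:signings}

Let $K$ be uniform on $\{1,\dots,n\}$ and independent of $H$, and let $\sigma_K$ be the surplus of the $K$-th eigenvector. Let $|H|$ be the matrix of absolute values of the entries. Conditioning on $|H|$ leaves a uniformly chosen eigenvector of a uniformly random signing. This is close to the setting of \cite{AG24}, except that here the signs on the diagonal are randomized too.

\begin{corollary}
\label{cor:signings}
If $|E|\le\Theta\beta$ and $\Delta\le\Theta W$, then
\[
\EE\big[\sigma_K\,\big|\,|H|\big]=\frac\beta2,
\qquad
\EE\,\Var\big(\sigma_K\,\big|\,|H|\big)=\Var(\sigma_K)\ge c'\beta ,
\]
where $c'>0$ depends only on $\Theta$.
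\end{corollary}

\begin{proof}
Replacing $H$ by $-H$ and $k$ by $n+1-k$ keeps the eigenvector and replaces $\nu$ by $|E|-\nu$. It therefore replaces $\sigma$ by $\beta-\sigma$. This substitution preserves the conditional law of $(H,K)$ given $|H|$, which proves both equalities.

By \eqref{eq:palm}, the eigenvalue $\lambda_K$ has density $N(\lambda)/n$, and the conditional law given $\lambda_K=\lambda$ is $\PP_\lambda$. For $|\lambda|\le W$, estimate \eqref{eq:weight} gives $Z_o\ge\kappa/(2\pi W)$ for every $o$. Hence $\PP(|\lambda_K|\le W)\ge\kappa/\pi$. Theorem~\ref{thm:main} now yields
\[
\Var(\sigma_K)\ge\EE\,\Var(\sigma_K\mid\lambda_K)\ge\frac{\kappa}{\pi}\,c\,\beta . \qedhere
\]
\end{proof}

\end{document}
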